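\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
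\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A Gorenstein criterion for free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epure and Schulze detect freeness of a holonomic divisor by the complete intersection property of an Artin algebra.
We show that this algebra is Gorenstein exactly when the logarithmic characteristic variety is.
This weaker property already forces freeness for all tame divisors, for all divisors up to ambient dimension four, and for strongly Euler homogeneous divisors up to ambient dimension six.
We also extend the freeness criterion to non-holonomic divisors by means of functions of high order, and we show that no fixed order suffices.
\end{abstract}

\maketitle

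\section{Introduction}\label{s:intro}

Abe, Horiguchi, Masuda, Murai and Sato (see \cite{AHMMS20}) obtain the cohomology rings of regular nilpotent Hessenberg varieties by applying the logarithmic derivations of certain free arrangements to a quadratic form.
These rings are complete intersections.
In answer to a question of Terao, Epure and Schulze (see \cite[Thm.~1.1]{ES19}) proved that this property characterizes the free divisors among the holonomic ones.
Abe, Maeno, Murai and Numata (see \cite[Thm.~1.10]{AMMN19}) found the same for hyperplane arrangements.
We study whether Poincar\'e duality, that is, the Gorenstein property, is already enough, and what remains true without holonomicity.

Let $D\subseteq X=(\CC^n,0)$ be a reduced hypersurface germ with equation $f\in\mm_X$.
We write $\Der(-\log D)$ and $\Omega^p(\log D)$ for its modules of logarithmic derivations and forms (see \cite{Sai80}), and $J_\gamma=\Der_\CC(\O_X)(\gamma)$ for the Jacobian ideal of $\gamma\in\O_X$.
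The symbols of the logarithmic derivations define the \emph{logarithmic characteristic variety} (see \cite{Sai80,BR88}), which we regard as the scheme
\[
\LC(D)=\Spec\Sym_{\O_X}\bigl(\Der_\CC(\O_X)/\Der(-\log D)\bigr).
\]
One calls $D$ \emph{holonomic} if its logarithmic stratification is locally finite, and \emph{tame} if $\pd\Omega^p(\log D)\le p$ for all $p$.
It is \emph{strongly Euler homogeneous} if at each point of $D$ near $0$ there is a germ of a vector field $\chi$ which vanishes at that point and satisfies $\chi(f)=f$.
Hyperplane arrangements are holonomic and strongly Euler homogeneous.
We set $\eps=1$ if $D$ is strongly Euler homogeneous, and $\eps=0$ otherwise.

\begin{thm}\label{t:gor}
Let $\gamma\in\mm_X^2$ and let $\Theta\subseteq\Der(-\log D)$ be an $\O_X$-submodule with $f\cdot J_\gamma\subseteq\Theta(\gamma)$, for instance $\Theta=\Der(-\log D)$.
Assume that
\[
A_\gamma=\O_X/\Theta(\gamma)
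\]
is an Artin algebra.

\begin{asparaenum}[(a)]

\item\label{t:gor:a} Multiplication by $f$ embeds $\O_X/J_\gamma$ into $A_\gamma$.

\item\label{t:gor:b} The algebra $A_\gamma$ is Gorenstein if and only if $\Theta=\Der(-\log D)$ and $\LC(D)$ is Gorenstein.
In this case any preimages in $\Theta$ of generators of $\Theta(\gamma)$ generate $\Der(-\log D)$.

\item\label{t:gor:c} Suppose that $A_\gamma$ is Gorenstein.
Then $D$ is free in codimension $4+2\eps$ in $X$, and all associated primes of $\O_X/(\ideal{f}+J_f)$ have height two.
Moreover, $D$ is a free divisor and $A_\gamma$ is a complete intersection as soon as one of the following conditions holds:
\begin{compactenum}[(1)]
\item $n\le4+2\eps$;
\item $\pd\Omega^1(\log D)\le1+\eps$, which is the case if $D$ is tame;
\item $\pd\Der(-\log D)\le1+\eps$;
\item $\Theta(\gamma)$ can be generated by $n+3+\eps$ elements.
\end{compactenum}

\end{asparaenum}
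\end{thm}

If $D$ is holonomic and $\gamma$ is generic in a finite dimensional vector space $\Gamma\subseteq\mm_X^2$ with $V(\Gamma)=\{0\}$, then the Artin hypothesis holds for $\Theta=\Der(-\log D)$ (see \cite[Thm.~1.1.(a)]{ES19}).
Under any of the conditions (1) to (4), such a divisor is therefore free if and only if $A_\gamma$ is Gorenstein.
The freeness criterion of Epure and Schulze is the case of $n$ generators in (4).

For a non-holonomic divisor the algebra need not be Artinian, but one can still count its equations.

\begin{thm}\label{t:nonhol}\
\begin{asparaenum}[(a)]

\item\label{t:nonhol:a} For every reduced hypersurface germ $D\subseteq X$ there is a $k\ge2$ such that the following holds for all $\gamma\in\mm_X^k$ with an isolated critical point.
Logarithmic derivations generate $\Der(-\log D)$ if and only if their values on $\gamma$ generate $\Der(-\log D)(\gamma)$.
In particular, $D$ is free if and only if this ideal can be generated by $n$ elements.

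\item\label{t:nonhol:b} The number $k$ cannot be bounded in terms of $n$.
For every $k\ge2$ there is a reduced non-free $D\subseteq(\CC^3,0)$ such that $\Der(-\log D)(\gamma)$ is generated by three elements for a generic form $\gamma$ of degree $k$.

\end{asparaenum}
\end{thm}

We prove parts \eqref{t:gor:a} and \eqref{t:gor:b} of Theorem~\ref{t:gor} in \S\ref{s:wiebe}.
Part~\eqref{t:gor:c} is prepared in \S\ref{s:sym} and proved in \S\ref{s:hol}.
Theorem~\ref{t:nonhol} is the subject of \S\ref{s:nonhol}.

\begin{rmk}
We have not been able to decide whether the conditions (1) to (4) can be dropped altogether.
By Theorem~\ref{t:gor}.\eqref{t:gor:b} the answer does not depend on $\gamma$: the question is whether $\LC(D)$ can be Gorenstein for a non-free $D$.
This is close to the factorial conjecture, which predicts that a factorial symmetric algebra over a regular local ring is a complete intersection (see \cite{HSV84,Vas94}).
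\end{rmk}

\begin{rmk}\
\begin{asparaenum}[(a)]

\item For a central arrangement, a form $\gamma$ and $\Theta=\Der(-\log D)$, the algebra $A_\gamma$ is the \emph{Solomon--Terao algebra}.
In \cite[\S3]{AMMN19} it was conjectured that a palindromic Hilbert series, and so in particular the Gorenstein property, forces freeness.
The non-free locus of an arrangement is a union of flats.
Theorem~\ref{t:gor}.\eqref{t:gor:c} thus proves the Gorenstein case for all complex arrangements of rank at most six, tame or not.

\item For arrangements and forms, Theorem~\ref{t:gor}.\eqref{t:gor:a} says that $f$ times the Hessian of $\gamma$ is non-zero in $A_\gamma$.
This was shown in \cite[Thm.~5.13]{AMMN19} for generic $\gamma$, and by Cai, Chen, Zeng and Zhang (see \cite[Thm.~1.1]{CCZZ26}) without genericity.

\item For $\Theta=\Der(-\log D)$ the dimensions of $A_\gamma$ and $A_\gamma/fA_\gamma$ are the Bruce--Roberts number and its relative version.
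Theorem~\ref{t:gor}.\eqref{t:gor:a} gives
\[
\mu_{BR}(\gamma,D)=\mu(\gamma)+\mu_{BR}^-(\gamma,D)
\]
for every reduced hypersurface, whenever the left hand side is finite.
For isolated singularities this formula is due to Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella (see \cite{LNOT21}).

\end{asparaenum}
\end{rmk}

\section{Cramer's rule and Wiebe's theorem}\label{s:wiebe}

As in \cite[\S2]{ES19}, we read a Saito determinant as a transition determinant and apply Wiebe's theorem (see \cite[E.21]{Kun86}).
We need the following part of it.
If $f_1,\dots,f_n$ and $g_1,\dots,g_n$ are regular sequences in $\mm_X$ with $f_j=\sum_ia_{ij}g_i$, then
\[
\ideal{f_1,\dots,f_n}:\det(a_{ij})=\ideal{g_1,\dots,g_n}.
\]
We apply it to a regular sequence which need not generate $\Theta(\gamma)$.

\begin{proof}[Proof of Theorem~\ref{t:gor}.\eqref{t:gor:a}]
The ideals $\Theta(\gamma)\subseteq J_\gamma\subseteq\mm_X$ are $\mm_X$-primary.
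So the partial derivatives $g_i=\p_i(\gamma)$ form a regular sequence, and there are $\delta_1,\dots,\delta_n\in\Theta$ such that the $f_j=\delta_j(\gamma)$ form one as well.
Set $B=\O_X/\ideal{f_1,\dots,f_n}$.

The determinant of any $n$ logarithmic derivations is divisible by $f$ (see \cite[(1.5)]{Sai80}).
Write $\det(\delta_j(x_i))=uf$.
For $\delta\in\Der(-\log D)$, Cramer's rule gives $uf\cdot\delta=\sum_j\Delta_j\delta_j$, where each $\Delta_j$ is again such a determinant.
Dividing by $f$ we find
\begin{equation}\label{e:cramer}
u\cdot\Der(-\log D)\subseteq\ideal{\delta_1,\dots,\delta_n}.
\end{equation}
By the hypothesis $f\cdot J_\gamma\subseteq\Theta(\gamma)$ and \eqref{e:cramer} there are well-defined maps
\begin{equation}\label{e:maps}
\O_X/J_\gamma\xrightarrow{\ f\ }A_\gamma\xrightarrow{\ u\ }B.
\end{equation}
Since $f_j=\sum_i\delta_j(x_i)g_i$, their composition is injective by Wiebe's theorem.
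Hence so is the first map.
\end{proof}

The next lemma serves to lift the second map in \eqref{e:maps} to $\LC(D)$.

\begin{lem}\label{l:lift}
Let $\varphi\colon N\to N'$ be a map of non-zero finite modules over a Noetherian local ring, and let $y=y_1,\dots,y_n$ be an $N'$-regular sequence in the maximal ideal.
If $N/yN\to N'/yN'$ is injective, then $\varphi$ is injective and $y$ is $N$-regular.
\end{lem}

\begin{proof}
Denote by $K$, $W$ and $Q$ the kernel, image and cokernel of $\varphi$.
By hypothesis $N/yN\to W/yW$ is bijective and $W/yW\to N'/yN'$ is injective.
The long exact sequence of Koszul homology gives $H_1(y;Q)=0$.
Then also $H_2(y;Q)=0$ (see \cite[Cor.~1.6.19]{BH93}), and hence $H_1(y;W)=0$.
So $K/yK$ is the kernel of $N/yN\to W/yW$, and $K=0$ by Nakayama's lemma.
Finally $H_1(y;N)=H_1(y;W)=0$ makes $y$ regular on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gor}.\eqref{t:gor:b}]
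Keep the above notation.
Consider the graded ring $S=\Sym_{\O_X}(\Der_\CC(\O_X))=\O_X[\xi_1,\dots,\xi_n]$, where $\xi_i$ stands for $\p_i$, and its homogeneous maximal ideal $\nn=\mm_X+S_+$.
There are surjections
\[
P'=S/\ideal{\delta_1,\dots,\delta_n}\longrightarrow P_\Theta=S/\Theta S\longrightarrow P=S/\Der(-\log D)S,
\]
and $\LC(D)=\Spec(P)$.
The elements $y_i=\xi_i-g_i$ lie in $\nn$ because $\gamma\in\mm_X^2$.
The map $S\to S/\ideal{y}=\O_X$ sends a derivation $\delta$ to $\delta(\gamma)$.
Thus $P'/yP'=B$ and $P_\Theta/yP_\Theta=A_\gamma$.
In particular, $\delta_1,\dots,\delta_n,y_1,\dots,y_n$ is a system of parameters of the regular ring $S_\nn$, and $y$ is $P'_\nn$-regular.
By \eqref{e:cramer} there is a homogeneous map
\[
\varphi\colon P_\Theta\longrightarrow P\xrightarrow{\ u\ }P',
\]
which reduces modulo $y$ to the second map in \eqref{e:maps}.

Suppose that $A_\gamma$ is Gorenstein.
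Then any two non-zero ideals of $A_\gamma$ meet.
The kernel of $u\colon A_\gamma\to B$ meets $fA_\gamma\ne0$ trivially, since the composition \eqref{e:maps} is injective.
So this kernel is zero.
By Lemma~\ref{l:lift}, $\varphi_\nn$ is injective and $y$ is regular on $(P_\Theta)_\nn$.
The kernel of $\varphi$ is graded and vanishes at $\nn$, so it is zero.
It follows that $P_\Theta=P$, which in degree one means $\Theta=\Der(-\log D)$.
The ring $P_\nn$ is Gorenstein of dimension $n$, because its quotient by the regular sequence $y$ is $A_\gamma$.
The graded modules $\Ext^i_S(P,S)$ are then zero for $i\ne n$ and cyclic for $i=n$, as this can be tested at $\nn$.
Hence $P$ is Gorenstein.
The claim on generators follows on replacing $\Theta$ by the submodule generated by the preimages, which does not change $\Theta(\gamma)$.

Conversely, suppose that $P_\Theta=P$ is Gorenstein.
Since $P/P_+=\O_X$, we have $\dim P_\nn\ge n$.
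So $y$ is a system of parameters of $P_\nn$, hence a regular sequence, and $A_\gamma$ is Gorenstein.
\end{proof}

\begin{exa}
Let $n\ge2$, $f=\sum_ix_i^2$ and $\gamma=\sum_ia_ix_i^2$ with distinct non-zero $a_i\in\CC$.
The Euler field and the rotations generate $\Theta=\Der(-\log D)$, so
\[
\Theta(\gamma)=\ideal{\gamma}+\ideal{x_ix_j\mid i<j}.
\]
The socle of $A_\gamma$ is spanned by the $\bar x_i^2$, has dimension $n-1$ and contains $\bar f\ne0$.
Thus $A_\gamma$ is Gorenstein only for $n=2$, when $D$ is free.
For $\gamma=x_1$, on the other hand, $A_\gamma=\CC$ for all $n$.
So the hypothesis $\gamma\in\mm_X^2$ is needed.
\end{exa}

\section{Gorenstein symmetric algebras}\label{s:sym}

In this section $(R,\mm)$ is a regular local $\QQ$-algebra of dimension $c\ge3$ with punctured spectrum $U$.
We fix a submodule $M\subseteq F=R^c$ of rank $c$, set $S=\Sym_R(F)$, and assume that
\[
P=S/MS=\Sym_R(F/M)
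\]
is Gorenstein.
Betti numbers are denoted by $\beta_i$, and modules are identified with their sheaves.
Relating $P$ to the exterior powers of $M$ is the idea behind the approximation complexes of Herzog, Simis and Vasconcelos (see \cite{HSV84}).
We work instead with the minimal graded free resolution $G_\bullet$ of $P$ over $S$.

\begin{lem}\label{l:res}
The ideal $MS$ has height $c$, the resolution $G_\bullet$ has length $c$, and $G_i$ is generated in degree $i$ for $i\in\{0,1,c-1,c\}$.
In particular, $\pd_R(F/M)\le c-2$.
\end{lem}

\begin{proof}
Let $K$ be the fraction field of $R$.
Since $P\otimes_RK=K$, the ideal $S_+$ of height $c$ is a minimal prime of $MS$.
All minimal primes of $MS$ are homogeneous, so they lie in $\mm+S_+$.
As $P$ is Cohen--Macaulay there, they all have height $c$.
By the Gorenstein property $G_\bullet$ has length $c$, and there is an integer $a$ such that
\[
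\Ext^c_S(P,S)\cong P(a),\qquad G_{c-i}\cong\Hom_S(G_i,S(-a)).
\]
After tensoring with $K$, the Koszul complex shows that $a=c$.
Since $G_0=S$ and $MS$ is generated in degree one, the claim on degrees follows.
The part of degree one of $G_\bullet$ is a free resolution of $F/M$ over $R$.
It has length at most $c-2$ because $c-1\ge2$.
\end{proof}

\begin{lem}\label{l:gap}
If $M$ is locally free on $U$, then
\[
H^j(U,\textstyle\bigwedge^jM)=H^j(U,\bigwedge^{j+1}M)=0\quad\text{for }1\le j\le c-2.
\]
\end{lem}

\begin{proof}
Regard $R$ as $S/S_+$.
Then $\Tor_1^S(P,R)=MS/MS_+=M$, and the product on $\Tor$ gives a homogeneous map
\begin{equation}\label{e:tor}
\textstyle\bigwedge^\bullet M\longrightarrow\Tor_\bullet^S(P,R).
\end{equation}
For $\qq\in U$, a basis of $M_\qq$ consists of $c$ linear forms, which generate an ideal of height $c$ in $S\otimes_RR_\qq$ by Lemma~\ref{l:res}.
Their Koszul complex resolves $P\otimes_RR_\qq$, and its differential vanishes modulo $S_+$.
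So \eqref{e:tor} is an isomorphism on $U$.

Let $p\in\{j,j+1\}$ and let $C_\bullet$ be the part of degree $p$ of $G_\bullet\otimes_SR$.
Thus $C_i$ is the free $R$-module on the generators of $G_i$ of degree $p$.
On $U$ the only homology of $C_\bullet$ is $\bigwedge^pM$, in position $p$.
By the hypercohomology spectral sequence, $H^j(U,\bigwedge^pM)$ is filtered by subquotients of the modules $H^b(U,C_{b+p-j})$.
As $H^b(U,R)=0$ for $b\notin\{0,c-1\}$, only $C_{p-j}$ and $C_{c-1+p-j}$ can contribute.
For $p=j$ these are $C_0$ and $C_{c-1}$, and $1\le p\le c-2$.
For $p=j+1$ they are $C_1$ and $C_c$, and $2\le p\le c-1$.
In both cases they vanish by Lemma~\ref{l:res}.
\end{proof}

We shall use two classical results.
The \emph{acyclicity lemma} (see \cite[Ch.~I, (1.8)]{PS73}) states that a complex $0\to C_l\to\dots\to C_0$ of finite modules over a Noetherian local ring has no homology in positive degrees, provided that this homology has finite length and $\depth C_i\ge i$ for all $i$.
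The \emph{syzygy theorem} (see \cite{EG81}) states that a non-free finite $R$-module $Z$ with $\depth Z_\qq\ge\min\{k,\dim R_\qq\}$ for all primes $\qq$ has rank at least $k$.

The depths of the exterior powers of $M$ have to avoid the range in Lemma~\ref{l:gap}.
They can do so only by dropping in large steps, and this bounds $\pd M$ from below.

\begin{prp}\label{p:bounds}
Suppose that $M$ is reflexive and locally free on $U$, but not free.
If $M$ has a free direct summand of rank $r\ge0$, then
\[
r+2\le\pd M\le c-r-3,\qquad\pd M^*\ge r+2,\qquad\beta_0(M)\ge c+r+4.
\]
In particular, $c\ge2r+5$.
\end{prp}

\begin{proof}
Write $M=N\oplus R^r$ and $q=\pd M=\pd N$.
Then $1\le q\le c-2$ by reflexivity.
The module $\bigwedge^pN$ is a direct summand of $\bigwedge^{p'}M$ for $p\le p'\le p+r$.
Since $H^i_\mm(-)=H^{i-1}(U,-)$ for $i\ge2$, Lemma~\ref{l:gap} yields
\begin{equation}\label{e:gap}
H^i_\mm(\textstyle\bigwedge^pN)=0\quad\text{if }2\le i\le c-1\text{ and }p\le i\le p+r+1.
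\end{equation}
As $H^{c-q}_\mm(N)\ne0$, the case $p=1$ shows that
\begin{equation}\label{e:upper}
q\le c-r-3.
\end{equation}

Let $E$ be the minimal free resolution of $N$.
The symmetric group acts on $E^{\otimes p}$ by the Koszul sign rule.
Let $E^{(p)}$ be the direct summand on which it acts by the sign character (compare \cite{Wey79}).
This is a minimal complex of free modules with $H_0(E^{(p)})=\bigwedge^pN$.
Its higher homology has finite length, since $E$ splits locally on $U$.
Let $l_p$ be the largest degree in which $E^{(p)}$ is non-zero.
The complex $E^{(p)}$ contains the symmetric tensors in $E_1^{\otimes p}$, and it is contained in $E^{(p-1)}\otimes E$.
Therefore
\[
l_1=q,\qquad p\le l_p\le l_{p-1}+q.
\]

Assume that $q\le r+1$, and let $p\ge1$ be minimal with $p+l_p\ge c-r-1$.
Then $p\ge2$ by \eqref{e:upper}, and minimality gives
\[
p+l_p\le(p-1+l_{p-1})+1+q\le(c-r-2)+(r+2)=c.
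\]
So $i=c-l_p$ satisfies $2\le p\le i\le p+r+1$ and $i\le c-1$.
By the acyclicity lemma $E^{(p)}$ is the minimal free resolution of $\bigwedge^pN$.
This module is thus non-zero of depth $i$, in contradiction to \eqref{e:gap}.
Hence $q\ge r+2$.

On $U$ the dual complex $E^*$ is a right resolution of $N^*$.
Since $H^0(U,R)=R$, $H^b(U,R)=0$ for $0<b<c-1$, and $1\le q\le c-2$, we obtain
\[
H^{q+1}_\mm(N^*)=H^q(U,N^*)=\Ext^q_R(N,R)\ne0.
\]
So $\depth M^*\le q+1$, and $\pd M^*\ge c-q-1\ge r+2$ by \eqref{e:upper}.

Finally, the first syzygy $Z$ of $M$ has rank $\beta_0(M)-c$, and it is not free because $q\ge2$.
It is locally free on $U$ and has depth $c-q+1\ge r+4$.
The syzygy theorem gives the last inequality.
\end{proof}

\section{Holonomic divisors}\label{s:hol}

We return to $D\subseteq X$.
Recall that $\Der(-\log D)$ and $\Omega^1(\log D)$ are reflexive of rank $n$ and dual to each other (see \cite[(1.6), (1.7)]{Sai80}).
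The following algebraic substitute for triviality along logarithmic strata (see \cite[(3.6)]{Sai80}) leads to the situation of \S\ref{s:sym}.

\begin{lem}\label{l:loc}
Suppose that $\LC(D)$ is Gorenstein.
Let $\pp\ni f$ be a prime of $\O_X$ of height $c\ge3$, and set $R=(\O_X)_\pp$.
Then there is a submodule $M\subseteq F=R^c$ of rank $c$, with a free direct summand of rank $\eps$, such that
\[
\Der(-\log D)_\pp\cong M\oplus R^{n-c},\qquad
\bigl(\Der_\CC(\O_X)/\Der(-\log D)\bigr)_\pp\cong F/M.
\]
In particular, $\Sym_R(F/M)$ is Gorenstein.
\end{lem}

\begin{proof}
Let $W=\Der_\CC(\O_X)\otimes\kappa(\pp)$, and let $V\subseteq W$ be the subspace spanned by the image of $\Der(-\log D)$.
The kernel of
\[
\Sym_{\O_X}(\Der_\CC(\O_X))\longrightarrow\Sym_{\kappa(\pp)}(W/V)
\]
is a prime of height $c+\dim V$.
It contains the ideal of $\LC(D)$, which has height $n$ by Lemma~\ref{l:res} applied over $\O_X$.
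So we can choose $n-c$ logarithmic derivations with independent images in $V$.
They span a free direct summand $T$ of $\Der_\CC(\O_X)_\pp$, and hence of $\Der(-\log D)_\pp$.
The quotients $F$ and $M$ of these two modules by $T$ satisfy both isomorphisms.

Now let $\eps=1$.
Then $\Der(-\log D)=\O_X\chi\oplus\Theta_0$, where $\chi(f)=f$ and $\Theta_0$ consists of the derivations annihilating $f$.
At each point $z\in D$ near $0$ there is a vector field $\chi_z$ which vanishes at $z$ and satisfies $\chi_z(f)=f$.
The field $\chi-\chi_z$ annihilates $f$ and has the same value at $z$ as $\chi$.
By coherence, the coefficient matrices of generators of $\Theta_0$ and of $\Der(-\log D)$ therefore have equal rank at all points of $D$ near $0$.
The Nullstellensatz, applied to their minors, shows that they have equal rank over $\kappa(\pp)$.
We may thus choose $T\subseteq(\Theta_0)_\pp$, and then $M\cong R\oplus(\Theta_0)_\pp/T$.
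\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gor}.\eqref{t:gor:c}]
By part~\eqref{t:gor:b}, $\LC(D)$ is Gorenstein, $\Theta=\Der(-\log D)$ and $\beta_0(\Theta)=\beta_0(\Theta(\gamma))$.

Applying derivations to $f$ gives an exact sequence
\[
0\to\Der_\CC(\O_X)/\Der(-\log D)\to\O_D\to\O_X/(\ideal{f}+J_f)\to0.
\]
At a prime $\pp\ni f$ of height at least three, the left module has depth at least two by Lemmas~\ref{l:loc} and \ref{l:res}, and so has $\O_D$.
Hence $\pp$ is not associated to the right module.
As $D$ is reduced, that module is supported in codimension at least two.
This proves the claim on associated primes.

Suppose that $D$ is not free, and let $\pp$ be any minimal prime of the non-free locus of $\Der(-\log D)$.
Then $f\in\pp$, and $\pp$ has height $c\ge3$ by reflexivity.
Proposition~\ref{p:bounds} applies with $r=\eps$ to the module $M$ of Lemma~\ref{l:loc}.
It gives $n\ge c\ge5+2\eps$, so $D$ is free in codimension $4+2\eps$.
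Projective dimensions and numbers of generators do not increase under localization.
Hence it also gives
\begin{gather*}
\pd\Omega^1(\log D)\ge2+\eps,\qquad\pd\Der(-\log D)\ge2+\eps,\\
\beta_0(\Theta(\gamma))\ge\beta_0(M)+n-c\ge n+4+\eps.
\end{gather*}
So none of (1) to (4) holds.
If $D$ is free, then the $\mm_X$-primary ideal $\Theta(\gamma)$ has $n$ generators and $A_\gamma$ is a complete intersection.
\end{proof}

For a tame divisor one can say exactly how far $A_\gamma$ is from being Gorenstein.
The proof follows arguments known for arrangements: exactness of the Solomon--Terao complex (see \cite[Prop.~2.12]{AMMN19}), and the splitting of its tensor product with a Koszul complex (see the proof of \cite[Thm.~1.3]{CCZZ26}).

\begin{prp}\label{p:tame}
In the situation of Theorem~\ref{t:gor}, let $D$ be tame and $\Theta=\Der(-\log D)$.
Then the Betti numbers over $\O_X$ satisfy $\beta_i(A_\gamma)=\sum_p\beta_{i-n+p}(\Omega^p(\log D))$.
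In particular, $\beta_0(\Theta(\gamma))=\beta_0(\Theta)$ and
\[
\dim_\CC\soc(A_\gamma)=1+\sum_{p\ge1}\beta_p(\Omega^p(\log D)).
\]
\end{prp}

\begin{proof}
Consider the complex $\Omega^\bullet(\log D)$ with differential $d\gamma\wedge-$.
Contraction with the generator $dx_1\wedge\dots\wedge dx_n/f$ of $\Omega^n(\log D)$ identifies $\Theta$ with $\Omega^{n-1}(\log D)$.
So the top cohomology is $A_\gamma$.
Contraction with $\delta\in\Theta$ is a null homotopy for multiplication by $\delta(\gamma)$, so all cohomology has finite length.
Since $\depth\Omega^{n-i}(\log D)\ge i$, the acyclicity lemma shows that there is no other cohomology.

Tensor this complex with the Koszul resolution of $\CC$, written as the exterior algebra on $e_1,\dots,e_n$ with differential $\sum_jx_je_j\wedge-$.
The total complex has cohomology $\Tor_i(\CC,A_\gamma)$ in degree $2n-i$.
As $\gamma\in\mm_X^2$, we can write $d\gamma=\sum_jx_j\omega_j$ with holomorphic $1$-forms $\omega_j$.
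The total differential is then multiplication by $\sum_jx_j(e_j+\omega_j)$.
The invertible substitution $e_j\mapsto e_j-\omega_j$ preserves the underlying graded module and turns this differential into multiplication by $\sum_jx_je_j$.
The cohomology in degree $2n-i$ is therefore also $\bigoplus_p\Tor_{i-n+p}(\CC,\Omega^p(\log D))$.
The last two claims are the cases $i=1$ and $i=n$.
\end{proof}

\section{Non-holonomic divisors}\label{s:nonhol}

The first half of Theorem~\ref{t:nonhol} is a consequence of the Artin--Rees lemma.

\begin{proof}[Proof of Theorem~\ref{t:nonhol}.\eqref{t:nonhol:a}]
Set $\Theta=\Der(-\log D)$ and choose $k\ge2$ such that
\[
\mm_X^{k-1}\Der_\CC(\O_X)\cap\Theta\subseteq\mm_X\Theta.
\]
Let $\gamma\in\mm_X^k$ have an isolated critical point.
Its partial derivatives form a regular sequence, so all relations among them have coefficients in $J_\gamma\subseteq\mm_X^{k-1}$.
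The kernel of $\Theta\to\Theta(\gamma)$ thus lies in $\mm_X\Theta$, and Nakayama's lemma gives the first claim.
The second holds because a module of rank $n$ is free exactly when it can be generated by $n$ elements.
\end{proof}

For the second half we use a one-parameter family of line arrangements.

\begin{exa}\label{x:lines}
For $a\ge2$ let $D_a\subseteq(\CC^3,0)$ be defined by
\[
f=x^{2a}+2z^2x^ay^a+y^{2a}.
\]
It is reduced since $f(x,y,0)$ is.
With $v=x^a+z^2y^a$ and $w=y^a+z^2x^a$,
\[
\p_xf=2ax^{a-1}v,\qquad\p_yf=2ay^{a-1}w,\qquad\p_zf=4zx^ay^a.
\]
The field $\chi=x\p_x+y\p_y$ satisfies $\chi(f)=2af$.
So $\Der(-\log D_a)=\O_X\chi\oplus\Theta_0$, where $\Theta_0$ is the annihilator of $f$.
We claim that $\Theta_0$ is generated by
\[
\begin{pmatrix}
\delta_1\\ \delta_2\\ \delta_3
\end{pmatrix}
=
\begin{pmatrix}
2zy^a & -2z^3x^{a-1}y & -a(1-z^4)x^{a-1}\\
-2z^3xy^{a-1} & 2zx^a & -a(1-z^4)y^{a-1}\\
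y^{a-1}w & -x^{a-1}v & 0
\end{pmatrix}
\begin{pmatrix}
\p_x\\ \p_y\\ \p_z
\end{pmatrix}.
\]
These fields annihilate $f$, as $v-z^2w=(1-z^4)x^a$ and $w-z^2v=(1-z^4)y^a$.
Let $\delta=h_1\p_x+h_2\p_y+h_3\p_z\in\Theta_0$.
The equation $\delta(f)=0$ forces $y^{a-1}\mid h_1$ and $x^{a-1}\mid h_2$.
Dividing it by $(xy)^{a-1}$ gives $xyzh_3\in\ideal{v,w}=\ideal{x^a,y^a}$, so $h_3\in\ideal{x^{a-1},y^{a-1}}$.
After subtracting multiples of $\delta_1$ and $\delta_2$ we have $h_3=0$.
Then $\delta$ is a multiple of $\delta_3$, because $\p_xf$ and $\p_yf$ are coprime.

The module $\Theta_0$ has rank two, and the relation
\[
y^{a-1}\delta_1-x^{a-1}\delta_2-2z\delta_3=0
\]
has coprime coefficients in $\mm_X$.
So it generates all relations, and the generators $\chi,\delta_1,\delta_2,\delta_3$ are minimal.
Thus $D_a$ is not free.
It is not holonomic either, since all four generators vanish along the $z$-axis.
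\end{exa}

\begin{proof}[Proof of Theorem~\ref{t:nonhol}.\eqref{t:nonhol:b}]
Take $D=D_a$ from Example~\ref{x:lines} with $a=2k^2$, and let $\gamma$ be a generic form of degree $k$.
We show that
\begin{equation}\label{e:redundant}
\delta_3(\gamma)\in\ideal{\chi(\gamma),\delta_1(\gamma),\delta_2(\gamma)}.
\end{equation}
Set $g=\p_z(\gamma)$.
For $i=1,2$ write $\delta_i(\gamma)=zb_i+gr_i$, where $r_i=\delta_i(z)$.
The polynomials $b_i$ and $r_i$ lie in $\ideal{x,y}^{a-1}$.
For $\Delta=b_1r_2-b_2r_1$ one computes
\begin{gather}
\Delta=-2a(1-z^4)\,\delta_3(\gamma),\label{e:det}\\
z\Delta=r_2\delta_1(\gamma)-r_1\delta_2(\gamma),\qquad
g\Delta=b_1\delta_2(\gamma)-b_2\delta_1(\gamma).\label{e:zg}
\end{gather}

The form $\chi(\gamma)$ is generic among the forms of degree $k$ vanishing at $o=(0:0:1)$.
So it defines a smooth curve $C\subseteq\PP^2$ through $o$, with homogeneous coordinate ring
\[
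B=\CC[x,y,z]/\ideal{\chi(\gamma)}=\bigoplus_jH^0(C,\O_C(j)).
\]
The restrictions of $\chi(\gamma)$ and $g$ to $z=0$ are independent generic binary forms.
Hence $z$ and $g$ have no common zero on $C$.
With $L=\O_C((a-1)\cdot o)$ we get an exact sequence
\[
0\to L(-k)\to L(-1)\oplus L(1-k)\xrightarrow{(z,\,g)}L\to0.
\]
The degree $a-1-k^2=k^2-1$ of $L(-k)$ exceeds the degree $k(k-3)$ of the canonical bundle, so $H^1(C,L(-k))=0$.
Therefore
\[
1=z\sigma+g\tau
\]
for some $\sigma\in H^0(C,L(-1))$ and $\tau\in H^0(C,L(1-k))$.
We view $\sigma$ and $\tau$ in the fraction field of $B$.
They have poles only at $o$, of order at most $a-1$, so they multiply $\ideal{x,y}^{a-1}B$ into $B$.
By \eqref{e:zg},
\[
\Delta=(\sigma r_2-\tau b_2)\,\delta_1(\gamma)+(\tau b_1-\sigma r_1)\,\delta_2(\gamma)
\]
holds in $B$, with both coefficients in $B$.
Since $1-z^4$ is a unit of $\O_X$, \eqref{e:redundant} follows from \eqref{e:det}.
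\end{proof}

\end{document}
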